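\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cin}{c_{\rm in}}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Twist instability and extinction of coupled solitary waves in biomembranes and nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-component density pulse of the soliton model of nerves, as described by the coupled Burgers--Korteweg--de Vries--Benjamin--Bona--Mahony (BKdV-BBM) equations. With damping these equations have no solitary wave. Without damping their solitary waves are bell-shaped pulses of fixed polarization, and all of them are spectrally stable. We prove that every one of them is nevertheless nonlinearly unstable, and that the instability destroys the pulse. A generic localized perturbation of size $\ep$ twists the polarization, and the twisted pulse sheds a long, low shelf. The solution stays uniformly close to a pulse whose width obeys an explicit differential equation in the slow time $\ep^2t$, and the amplitude given by this equation reaches zero in finite time. Arbitrarily small perturbations therefore bring the maximum of the solution below any prescribed level. The lifetime is given in closed form, and the loss is traced to the inertia term.
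\end{abstract}

\maketitle

\section{Introduction}

The action potential of a nerve is accompanied by changes in the thickness, length and temperature of the axon, which lie outside the electrical theory of Hodgkin and Huxley \cite{HH}. Heimburg and Jackson \cite{HJ} proposed to describe the signal as a solitary density wave in a lipid membrane close to its melting transition. Engelbrecht, Tamm and Peets \cite{ETP} added a dispersive term for the inertia of the lipids. A pulse can carry a signal only if it survives small disturbances, so stability has been a central question for this model \cite{LAJH}.

The membrane also moves out of its plane \cite{EM}. Fongang Achu and Moukam Kakmeni \cite{AM} therefore gave the pulse a longitudinal and a transverse component, and obtained two coupled BKdV-BBM equations. From a variational approximation and computed linear spectra, they concluded that bell-shaped coupled pulses are stable and that inertia improves their stability.

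Rigorous results for related equations point the same way. If the ratio of the components is constant and there is no damping, the system reduces to the scalar modified BBM equation. Its solitary waves are orbitally stable \cite{W87,SS}. Following work on the quadratic equation \cite{MW,Martel}, Cuccagna, Del Santo and Maeda \cite{CDM} recently proved that they are also asymptotically stable. Stability is known as well for pulses of certain coupled BBM systems in conservation form \cite{CW}. These results do not cover perturbations of the system of Ref.~\cite{AM} that change the ratio of the components.

Such perturbations bring the pulse into resonance with linear waves, as happens for embedded solitons \cite{PY02}. For a perturbed complex modified KdV equation, Yang \cite{Yang} derived formal equations for the soliton parameters by balancing two conservation laws against the flux in the radiated tail. He found that the soliton relaxes to a neighbouring one; see also Ref.~\cite{PY05}. We use the same kind of balance, together with the exponential weights of Pego and Weinstein \cite{PW94}, but the outcome here is the opposite.

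In this work we prove that every coupled pulse is unstable, and we follow the instability until the amplitude is an arbitrarily small fraction of its initial value (Theorem~\ref{main}). Section II presents the model. In Sec.~III we find its conservation laws and all its solitary waves. Section IV treats linear stability, and Sec.~V contains the main theorem and its proof.

\section{The coupled model for the nerve pulse}

Let $u$ and $v$ be the longitudinal and transverse components and put $U=u+iv$. Equations (4) and (5) of Ref.~\cite{AM} read
\begin{equation}\label{orig}
U_s+\tfrac12(c_0^2+\beta|U|^2)U_y-\tfrac{\eta_1}{2}U_{yyy}-\eta_2U_{yys}-\tfrac{\nu}{2}U_{yy}=0 .
\end{equation}
Here $c_0$ is the sound speed, $\beta>0$ the nonlinear elastic coefficient, $\eta_1$ the elastic dispersion, $\eta_2>0$ the inertia parameter and $\nu\ge0$ the damping. We call $\arg U$ the polarization. Throughout we assume $\eta_2c_0^2>\eta_1$. This holds by a wide margin for the values $c_0=176.6$, $\eta_1=0.045$, $\eta_2=0.11$ used in Ref.~\cite{AM}.

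Set $\xi_0=\eta_1/(2\eta_2)$ and $v_0=c_0^2/2-\xi_0>0$. In the variables $x=(y-\xi_0s)/\sqrt{\eta_2}$ and $t=v_0s/\sqrt{\eta_2}$, with $U$ measured in units of $\sqrt{2v_0/\beta}$, Eq.~(\ref{orig}) becomes
\begin{equation}\label{eq}
MU_t+(1+\rho)U_x=\tilde\nu U_{xx},\qquad M=1-\partial_x^2,\quad \rho=|U|^2,
\end{equation}
where $\tilde\nu=\nu/(2v_0\sqrt{\eta_2})$. A speed $c$ in these variables is the speed $\xi=\xi_0+v_0c$ in Eq.~(\ref{orig}).

The operator $M^{-1}$ is convolution with $e^{-|x|}/2$, so Eq.~(\ref{eq}) is an ordinary differential equation in $H^1(\mathbb R)$. Its solutions are global and bounded for $t\geq0$, because
\begin{equation}\label{diss}
\frac{d}{dt}\int(|U|^2+|U_x|^2)\,dx=-2\tilde\nu\int|U_x|^2dx .
\end{equation}
We call the integral on the left the mass. We write $H^n_b$ for the space with norm $\|e^{bx}g\|_{H^n}$. Regarding Eq.~(\ref{eq}) as a linear equation with known coefficient $\rho$, one sees that data in $H^3\cap H^3_b$, $0<b<1$, give solutions that are $C^1$ in time with values in that space. Finally, $\langle f,g\rangle=\int f\bar g$.

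\section{Conservation laws and exact solitary waves}

The variational method of Ref.~\cite{AM} presupposes that a solitary wave exists. We first decide when this is so.

\begin{proposition}\label{class}
If $\nu>0$, every $H^1$ solution of Eq.~(\ref{eq}) tends to zero uniformly in $x$, so there is no solitary wave. If $\nu=0$, the nonzero traveling waves in $H^1$ are exactly $e^{i\theta}\phi_c(x-ct-x_0)$, with $\theta,x_0\in\mathbb R$, $c>1$ and
\begin{equation}\label{phi}
\phi_c(z)=\sqrt{6(c-1)}\,\sech(az),\qquad a=\sqrt{1-1/c}\in(0,1).
\end{equation}
\end{proposition}

\pf Let $\nu>0$. By Eq.~(\ref{diss}), $\|U_x\|_2^2$ is integrable in time. It is also Lipschitz, since $U_t$ is bounded in $H^1$. Hence it tends to zero, and so does $\|U\|_\infty^2\le\|U\|_2\|U_x\|_2$.

Let $\nu=0$ and $U=\Phi(x-ct)$. Then $c\Phi'''+(1-c+|\Phi|^2)\Phi'=0$, which forces $\Phi=0$ if $c=0$. Otherwise $\Re\Phi'$ and $\Im\Phi'$ are decaying solutions of one real second-order linear equation. Their Wronskian is constant and hence zero, so $\Phi=e^{i\theta}\phi$ with $\phi$ real. Integration gives
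\begin{equation}\label{prof}
c\phi''-(c-1)\phi+\phi^3/3=0 .
\end{equation}
This equation has a nonzero decaying solution only for $c>1$, and that solution is $\pm\phi_c$ up to translation. \eop

The condition $c>1$ means $\xi>c_0^2/2$. From now on $\nu=0$, and we often write $\phi$ for $\phi_c$. The mass and the area of the pulse are
\[
Q(c)=\langle\phi,M\phi\rangle=\frac{4a(3+a^2)}{1-a^2},\qquad m(c)=\int\phi=\pi\sqrt{6c},
\]
with derivatives
\begin{equation}\label{Qm}
Q'(c)=\frac{2(3+6a^2-a^4)}{a}>0,\qquad m'(c)^2=\frac{3\pi^2}{2c}.
\end{equation}

We need two local conservation laws. Multiplying Eq.~(\ref{eq}) by $2\bar U$ and taking the real part gives
\begin{equation}\label{mass}
(\rho+|U_x|^2)_t+\big(\rho+\tfrac12\rho^2-2\Re\bar UU_{xt}\big)_x=0 .
\end{equation}
Multiplying instead by $\bar U_x$ or by $\bar U_t$ and taking imaginary parts gives
\begin{align*}
&\big(\Im\bar UU_x+\Im\bar U_xU_{xx}\big)_t+\big(\Im\bar U_xU_{xt}-\Im\bar UU_t\big)_x=0,\\
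&\big((1+\tfrac\rho2)\Im\bar UU_x\big)_t-\big((1+\tfrac\rho2)\Im\bar UU_t+2\Im\bar U_tU_{xt}\big)_x=0 .
\end{align*}
Their difference is
\begin{equation}\label{twist}
n_t+j_x=0,\qquad
\begin{aligned}
n&=\Im\bar U_xU_{xx}-\tfrac\rho2\Im\bar UU_x,\\
j&=\Im\big[(\bar U_x+2\bar U_t)U_{xt}\big]+\tfrac\rho2\Im\bar UU_t .
\end{aligned}
\end{equation}
We call $K(U)=\int n\,dx$ the twist. It vanishes when the polarization is constant. In the quadratic terms of $n$ and $j$ both factors are differentiated, so long waves of small amplitude carry almost no twist.

Equation (\ref{prof}) gives $\phi''+\phi^3/3=(c-1)M\phi$. After an integration by parts, the part of $K(\phi+w)$ that is linear in $w$ is therefore
\begin{equation}\label{Klin}
-2\langle\Im w',\phi''+\phi^3/3\rangle=2(c-1)\langle\Im w,M\phi'\rangle .
\end{equation}

\section{Linear stability analysis}

We now show that the linearized problem has no growing mode, and we obtain the decay estimate needed in the next section. Put $S=\sech^2(az)$ and
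\[
L=cM-1-\phi^2=-c\partial_z^2+W,\qquad W=ca^2(1-6S).
\]
One checks that
\begin{equation}\label{Lid}
L\phi'=0,\qquad L\partial_c\phi=-M\phi,\qquad LS=-3ca^2S .
\end{equation}
Since $\phi'$ has one zero, $L$ has exactly one negative eigenvalue and its kernel is spanned by $\phi'$.

For $U=(\phi+w_1+iw_2)(x-ct,t)$ the linearized equations decouple:
\[
\partial_tw_k=A_kw_k,\qquad A_1=M^{-1}\partial_zL,\qquad A_2=M^{-1}L\partial_z .
\]
Note that $\partial_zA_2=A_1\partial_z$. We write $A_c$ for the pair $(A_1,A_2)$ acting on $w=w_1+iw_2$, and we work in $X=H^3_b$ with $0<b<a$. The function
\[
\psi_c(z)=\int_z^\infty\partial_c\phi
\]
belongs to $X$. It does not belong to $L^2$, because $\psi_c(-\infty)=m'(c)\ne0$. By Eq.~(\ref{Lid}),
\begin{equation}\label{chain}
A_1\phi'=0,\quad A_1\partial_c\phi=-\phi',\qquad A_2\phi=0,\quad A_2\psi=\phi .
\end{equation}
The adjoint chains are $M\phi,\ M(m'-\psi)$ for $A_1$, and $M\phi',\ M\partial_c\phi$ for $A_2$. Their pairings with the functions in Eq.~(\ref{chain}) form two triangular matrices with diagonal entries $\pm Q'/2\neq0$. These functions thus define a projection $\Pi_c$ of $X$ onto the real span of $\phi',\partial_c\phi,i\phi,i\psi$. It commutes with $A_c$ and is smooth in $c$.

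\begin{lemma}\label{spec}
For every $c>1$, the spectra of $A_1$ and $A_2$ in $H^1$ lie on the imaginary axis. In $X$, the group $e^{tA_c}$ decays exponentially on $\ker\Pi_c$ as $t\to+\infty$.
\end{lemma}

The absence of nonzero imaginary eigenvalues of $A_1$ is proved for all power nonlinearities in Ref.~\cite{CDM}. We give a short direct proof for the cubic case, using the virial weight of Martel \cite{Martel}.

\medskip
\pf \textit{Reduction to eigenvalues.} Each $A_k$ is a compact perturbation of $A_\infty=c\partial_z-M^{-1}\partial_z$, both in $H^1$ and in $X$. In $H^1$ this operator is skew-adjoint. Its symbol is $\lambda(\mu)=c\mu-\mu/(1-\mu^2)$, and for $0<b<a$ and real $k$,
\begin{equation}\label{symb}
\Re\lambda(ik-b)=-cb+\frac{b(1-b^2-k^2)}{((1-b)^2+k^2)((1+b)^2+k^2)}\le-b\Big(c-\frac1{1-b^2}\Big)<0 .
\end{equation}
So $e^{tA_k}$ differs by a compact operator from a group that decays exponentially in $X$. For such a group, the spectrum of the generator in $\Re\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and the group decays exponentially on the complementary spectral subspace \cite[Sec.~V.3]{EN}.

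Eigenfunctions are smooth, and $\partial_z:H^{n+1}_b\to H^n_b$ is an isomorphism. Hence $A_1$ and $A_2$ have the same eigenvalues and multiplicities in $X$. The kernel of $A_1$ is spanned by $\phi'$. The chain in Eq.~(\ref{chain}) cannot be extended, since $\langle\partial_c\phi,M\phi\rangle\ne0$. It remains to exclude nonzero eigenvalues.

\textit{Decaying eigenfunctions with $\Re\lambda\neq0$.} Suppose that $\lambda Mf=(Lf)'$, with $f$ and its derivatives in $L^2$. Pairing with $\phi$ gives $\langle f,M\phi\rangle=0$, that is, $\langle Lf,\partial_c\phi\rangle=0$. Pairing with $M^{-1}Lf$ and taking the real part gives $\langle Lf,f\rangle=0$. Now $\langle L\partial_c\phi,\partial_c\phi\rangle=-Q'/2<0$, and $L$ has only one negative direction. Therefore $f\in\ker L$, and so $f=0$. Taking $f=w'$ for an eigenfunction $w$ of $A_2$, we obtain the statement in $H^1$.

\textit{Eigenfunctions in $X$.} Let $A_2w=\lambda w$ with $w\in X$, $\lambda\ne0$ and $\Re\lambda\ge0$. Then
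\begin{equation}\label{ode}
cw'''-\lambda w''-Ww'+\lambda w=0 .
\end{equation}
The coefficients converge exponentially at $\pm\infty$, so the behavior of $w$ there is governed by the roots of $\lambda(\mu)=\lambda$. By Eq.~(\ref{symb}), no root has $-b\le\Re\mu<0$. Thus $w$ decays exponentially at $+\infty$, and only roots with $\Re\mu\ge0$ occur at $-\infty$. If $\Re\lambda>0$, no root is imaginary. Then $w$ decays at both ends and the previous paragraph applies.

Let $\lambda=i\Omega$ with $\Omega\neq0$. There is exactly one imaginary root $\mu=iq$. It is simple and satisfies $\Omega=q\,(c-1/(1+q^2))$, so $q\ne0$. At $-\infty$, $w$ equals $Be^{iqz}$ up to exponentially small terms. Multiply Eq.~(\ref{ode}) by $\bar w'$, take the imaginary part and integrate from $+\infty$:
\begin{equation}\label{first}
c\Im\bar w'w''+\tfrac\Omega2(|w|^2-|w'|^2)=0 .
\end{equation}
At $-\infty$ this gives $|B|^2q\,[c(1+q^2)-(1-q^2)/(1+q^2)]=0$. Hence $B=0$, and $w$ decays at both ends.

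Put $J=\Im\bar ww'$ and $g=w\sech(az)$, so that $\int S|w'|^2=\int|g'|^2+a^2(1-2S)|g|^2$. The imaginary part of $\bar w$ times Eq.~(\ref{ode}), combined with Eq.~(\ref{first}), is
\[
LJ=\tfrac\Omega2\big(3|w|^2+|w'|^2-(|w|^2)''\big).
\]
We pair this with $S$ and use Eq.~(\ref{Lid}) and $S''=a^2(4S-6S^2)$:
\[
-6ca^2\int SJ=\Omega\int|g'|^2+(3-3a^2+4a^2S)|g|^2 .
\]
Since $a<1$, it follows that $\Omega\int SJ<0$ unless $w=0$.

On the other hand, multiply Eq.~(\ref{ode}) by $\Theta\bar w$, with $\Theta=\tanh(az)$, and integrate the real part:
\[
2a\Omega\int SJ=\int3c\Theta'|w'|^2+\big((\Theta W)'-c\Theta'''\big)|w|^2
=3ca\int|g'|^2+a^2(4-6S)|g|^2 .
\]
The last integral is nonnegative, because $S$ is the ground state of $-\partial_z^2+a^2(4-6S)$, with eigenvalue zero. Hence $w=0$. \eop

The speed of the pulse will change by a finite amount, so we need a version of this decay for slowly varying $c$. Put $\hat A_c=c^{-1}A_c-\Pi_c$.

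\begin{lemma}\label{slow}
Let $I\subset(1,\infty)$ be a compact interval and let $0<b<\min_Ia$. There are $C,\gamma,\delta_0>0$ with the following property. If $c(t)\in I$, $|\dot c|\le\delta_0$ and $\dot Y\ge1$, then the propagator of $r_t=\dot Y\hat A_{c(t)}r$ from time $t'$ to time $t\ge t'$ has norm at most $Ce^{-2\gamma(t-t')}$ in $X$.
\end{lemma}

\pf By Lemma~\ref{spec}, each group $e^{t\hat A_c}$ decays exponentially on all of $X$. The operator $\hat A_c-\partial_z$ is bounded and Lipschitz in $c$. By compactness of $I$ there is $t_0>0$ with $\|e^{t_0\hat A_c}\|\le1/4$ for all $c\in I$. Use $Y$ as the time variable and freeze $c$ on intervals of length $t_0$. For small $\delta_0$, Duhamel's formula bounds the propagator over each such interval by $1/2$. \eop

\section{Nonlinear instability and extinction of the pulse}

\subsection{The decay law}

The linear analysis leaves one neutral mode with an unusual shape. By Eq.~(\ref{chain}), a pulse whose polarization rotates at a small rate $\omega$ has the profile $\phi+i\omega\psi$. It therefore trails a shelf of height $|\omega|m'(c)$, similar to the shelf behind a perturbed KdV soliton \cite{KN}. Formally, the shelf lengthens at the rate $c-1$ and removes mass but no twist. This suggests
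\begin{equation}\label{formal}
(c-1)Q'(c)\,\omega=K,\qquad \frac{dQ(c)}{dt}=-(c-1)\,m'(c)^2\omega^2 .
\end{equation}
By Eq.~(\ref{Qm}), in the slow time $\tau=K^2t$ these relations become
\begin{equation}\label{law}
\frac{d\bar a}{d\tau}=-\frac{3\pi^2}{32}\,\frac{(1-\bar a^2)^4}{(3+6\bar a^2-\bar a^4)^3},\qquad \bar c=\frac1{1-\bar a^2}.
\end{equation}
Let $\bar c(0)=\cin$ and $\bar a(0)=a_{\rm in}$. Then $\bar a$, and with it the amplitude $\sqrt{6(\bar c-1)}$, reaches zero at
\begin{equation}\label{life}
\tau_*=\frac{32}{3\pi^2}\int_0^{a_{\rm in}}\frac{(3+6a^2-a^4)^3}{(1-a^2)^4}\,da<\infty .
\end{equation}
We prove that this law holds on every interval $[0,T]$ with $T<\tau_*$. Define
\[
\kappa(f)=2(\cin-1)\langle\Im f,M\phi_{\cin}'\rangle ,
\]
so that $K(\phi_{\cin}+\ep f)=\ep\kappa(f)+O(\ep^2)$ by Eq.~(\ref{Klin}).

\begin{theorem}\label{main}
Let $\nu=0$, $\cin>1$, $b_0>0$, $\kappa_0>0$ and $0<T<\tau_*$. There is $\ep_0>0$ with the following property. Let $0<\ep<\ep_0$, and let $U$ solve Eq.~(\ref{eq}) with
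\[
U(0)=\phi_{\cin}+\ep f,\qquad \|f\|_{H^3}+\|f\|_{H^3_{b_0}}\le1,\qquad|\kappa|\ge\kappa_0,
\]
where $\kappa=\kappa(f)$. Then there are real functions $\theta(t)$ and $Y(t)$ such that
\begin{equation}\label{est}
\big\|U(t)-e^{i\theta(t)}\phi_{\bar c(\ep^2\kappa^2t)}(\cdot-Y(t))\big\|_{L^\infty(\mathbb R)}\le\ep^{4/5}
\qquad\text{for }0\le t\le\frac{T}{\ep^2\kappa^2}.
\end{equation}
\end{theorem}

Taking $T$ close to $\tau_*$, and rescaling $f$ if necessary, gives the following consequence.

\begin{corollary}\label{cor}
Let $f\in H^3\cap H^3_{b_0}$ with $\kappa(f)\ne0$, and let $\delta>0$. For every sufficiently small $\ep>0$, the solution with data $\phi_{\cin}+\ep f$ satisfies $\|U(t)\|_\infty<\delta$ at some time $t>0$. In particular, every solitary wave of Eq.~(\ref{eq}) is orbitally unstable in $H^1$ and in $L^\infty$, even modulo translations and rotations.
\end{corollary}

The excluded perturbations, those with $\kappa(f)=0$, form a hyperplane. A simple admissible example is the uniform twist $U(0)=e^{i\ep x}\phi_{\cin}$, for which $\kappa\to-(\cin-1)\int(\phi^2+3\phi'^2)\neq0$ as $\ep\to0$.

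The radiation eventually holds almost all the mass, so conservation of mass does not keep it small. We therefore estimate the pulse and the radiation separately, and match them in a layer behind the pulse. The rest of this section is the proof of Theorem~\ref{main}.

\subsection{Decomposition of the solution}

Choose a compact interval $I\subset(1,\infty)$ with $\bar c([0,T])$ in its interior, and let $a_1=\min_Ia$. Fix $0<\sigma\le10^{-3}$ so small that $b=\sigma a_1/3\le b_0$, and put
\[
R=\frac3{a_1}\log\frac1\ep,\qquad\Lambda=e^{bR}=\ep^{-\sigma},\qquad h(t)=\ep^2+\ep e^{-\gamma t},
\]
with $\gamma$ from Lemma~\ref{slow}. The symbols $\lesssim$ and $O$ hide constants independent of $\ep$, $f$ and $t$, and $\ep$ is always taken small. On the time interval of the theorem,
\begin{equation}\label{h}
\ep^2\le h\lesssim\ep,\qquad\int h\,dt\lesssim1,\qquad\int h^2dt\lesssim\ep^2 .
\end{equation}

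We write
\begin{equation}\label{dec}
U(x,t)=e^{i\theta}(\phi_c+i\omega\psi_c+r)(z,t),\qquad z=x-Y,\qquad\Pi_cr=0 .
\end{equation}
The last condition consists of four real equations for $(Y,\theta,c,\omega)$. Their Jacobian is the pairing matrix of Sec.~IV, up to signs and to an error $O(|\omega|+\|r\|_X)$. By the implicit function theorem they can be solved at $t=0$, with
\[
|Y|+|\theta|+|c-\cin|+|\omega|+\|r\|_X\lesssim\ep .
\]
The solution continues as a $C^1$ function of $t$ while $c\in I$ and $|\omega|+\|r\|_X$ is small.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\chi_+=\chi(z+R)$ and $\chi_-=1-\chi_+$. Their derivatives are supported in the layer $\B=\{-R-1\le z\le-R\}$. Define
\[
V=\chi_-U_x,\qquad D=\sup_{z\le-R}|U|,\qquad\omega_*(c)=\frac{\ep\kappa}{(c-1)Q'(c)} .
\]
Fix $C_1$ larger than the bounds for $|\omega(0)|/\ep$ and for $\max_I|\omega_*|/\ep$. We assume that on some interval $[0,t_1]$, with $t_1\le T/(\ep\kappa)^2$,
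\begin{equation}\label{boot}
c\in I,\quad|\omega|\le C_1\ep,\quad\|r\|_X\le\ep^{1/2},\quad D\le\Lambda\ep^{5/6},\quad\|V\|_{H^1}\le\Lambda^2\ep .
\end{equation}
These conditions hold strictly at $t=0$. We shall improve each of them strictly on $[0,t_1]$, with constants independent of $t_1$. By continuity they then hold on the whole interval of the theorem.

\subsection{Estimates near the pulse}

Put $\Phi=\phi_c+i\omega\psi_c$ and $w=i\omega\psi_c+r$. Substituting Eq.~(\ref{dec}) in Eq.~(\ref{eq}) and using $A_2\psi=\phi$, we obtain
\begin{align}
r_t={}&A_cr+(\dot Y-c)r'-i\dot\theta r+\omega^2\psi-M^{-1}\mathcal N\nonumber\\
&+(\dot Y-c)\Phi'-i(\dot\theta-\omega)\Phi-\dot c\,\partial_c\Phi-i\dot\omega\psi,\label{req}
\end{align}
where $\mathcal N=2\phi\,w'\Re w+|w|^2(\phi'+w')$.

Let $d=\|w\|_{W^{1,\infty}}$. The bound on $r$ in Eq.~(\ref{boot}) controls $w$ for $z\ge-R-1$, and the bounds on $D$ and $V$ control it for $z\le-R-1$. Together they give $d\lesssim\Lambda\ep^{1/2}$. In $H^1_b$, the terms of $\mathcal N$ that contain $\phi$ or $\psi'$ are $O(\|w\|_X^2)$, because these factors decay exponentially. The remaining term $|w|^2r'$ is $O(d^2\|r\|_X)$. Hence
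\[
\|M^{-1}\mathcal N\|_X\lesssim\omega^2+o(1)\|r\|_X ,
\]
where $o(1)\to0$ with $\ep$.

Let $\Delta=|\dot Y-c|+|\dot\theta-\omega|+|\dot c|+|\dot\omega|$. Apply $\Pi_c$ to Eq.~(\ref{req}), and use $\Pi_cA_cr=0$ and $\Pi_cr_t=-\dot c\,(\partial_c\Pi_c)r$. Up to $O(|\omega|\Delta)$, the second line of Eq.~(\ref{req}) is a combination of a basis of the range of $\Pi_c$. Therefore
\[
\Delta\lesssim\omega^2+o(1)\|r\|_X .
\]

The term $(\dot Y-c)r'$ loses a derivative, but it can be absorbed. Since $\Pi_cr=0$,
\[
A_cr+(\dot Y-c)r'=\dot Y\hat A_cr-\frac{\dot Y-c}{c}(A_c-c\partial_z)r,
\]
and $A_c-c\partial_z$ is bounded on $X$. Thus $r_t-\dot Y\hat A_cr$ has norm $O(\ep^2)+o(1)\|r\|_X$. Lemma~\ref{slow} and Gronwall's inequality give
\begin{equation}\label{rb}
\|r\|_X+\Delta\lesssim h .
\end{equation}
This improves the third condition in Eq.~(\ref{boot}).

In the layer, $\phi$, $\psi-m'$ and their derivatives are $O(R\ep^3)$, and $\|r\|_{H^3(\B)}\lesssim\Lambda h$. Moreover, on the whole line,
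\[
|U_x|\lesssim(1+|z|)e^{-a_1|z|}+he^{-bz}.
\]
Convolution with $e^{-|z|}$ preserves this bound. So it also holds for $U_t=-M^{-1}[(1+\rho)U_x]$ and for $U_{xt}$. Using $U_{xxt}=U_t+(1+\rho)U_x$ for the higher derivatives, we find
\begin{equation}\label{layer}
\|U-im'(c)\,\omega e^{i\theta}\|_{H^3(\B)}+\|U_t\|_{H^3(\B)}\lesssim\Lambda h .
\end{equation}
In particular, $|U|\lesssim\Lambda\ep$ on $\B$.

\subsection{Balance of twist and mass}

By Eqs.~(\ref{twist}) and (\ref{layer}),
\[
\Big|\frac d{dt}\int\chi_+n\Big|=\Big|\int(\partial_x\chi_+)(j-\dot Yn)\Big|\lesssim\Lambda^2h^2+\Lambda^4\ep^3h\lesssim\Lambda^2h^2 .
\]
At $t=0$ the integral $\int\chi_+n$ equals $\ep\kappa+O(\ep^2)$.

At time $t$ we expand this integral in $w$, noting that $\|w\|_{H^2(z\ge-R-1)}\lesssim\Lambda\ep$. The nonlinear terms are $O(\Lambda^2\ep^2)$. In the linear term, removing $\chi_+$ costs $O(\ep^2)$, and what remains is given by Eq.~(\ref{Klin}). Since $\langle\Im r,M\phi'\rangle=0$ and $\langle\psi,M\phi'\rangle=Q'/2$, it equals $(c-1)Q'(c)\omega$. With Eq.~(\ref{h}) we conclude that
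\begin{equation}\label{om}
\omega=\omega_*(c)+O(\Lambda^2\ep^2).
\end{equation}
This improves the second condition in Eq.~(\ref{boot}).

Next, $\rho=m'^2\omega_*^2+O(\Lambda^2\ep h)$ on $\B$. The terms $\rho^2$, $|U_x|^2$ and $\bar UU_{xt}$ are $O(\Lambda^2\ep h)$ there. Since $\dot Y=c+O(h)$ and $\int\partial_x\chi_+=1$, Eq.~(\ref{mass}) gives
\[
\frac d{dt}\int\chi_+(\rho+|U_x|^2)=-(c-1)m'(c)^2\omega_*(c)^2+O(\Lambda^2\ep h).
\]
The integral on the left is $Q(c)+O(\Lambda\ep)$. Hence
\[
Q(c(t))=Q(\cin)-\ep^2\kappa^2\int_0^t\frac{m'(c)^2}{(c-1)Q'(c)^2}\,dt'+O(\Lambda^2\ep).
\]
Without the error term, this is the integral form of Eq.~(\ref{law}). As $Q'>0$ on $I$, Gronwall's inequality in the slow time yields
\begin{equation}\label{cb}
|c(t)-\bar c(\ep^2\kappa^2t)|\lesssim\Lambda^2\ep .
\end{equation}
So $c$ stays in the interior of $I$.

\subsection{Slope of the radiation}

It remains to improve the bounds on $V$ and $D$. Let $\mathcal T(t)=\exp(-tM^{-1}\partial_x)$ be the free group, which is unitary on $H^1$. We use the estimates
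\begin{equation}\label{disp}
\|\mathcal T(t)M^{-1}g\|_\infty\lesssim(1+|t|)^{-1/3}\|g\|_1,\qquad
\|\mathcal T(t)g\|_{L^7_tL^\infty_x}\lesssim\|g\|_{H^1}.
\end{equation}

The first is a form of the decay estimate of Albert \cite{Albert}. The kernel is the oscillatory integral with phase $kx-tk/(1+k^2)$ and integrable amplitude $(1+k^2)^{-1}$. The second derivative of $k/(1+k^2)$ is $2k(k^2-3)/(1+k^2)^3$, whose zeros are simple. By van der Corput's lemma, the region $|k|\le2$ contributes $O(|t|^{-1/3})$. Each region $2^l\le|k|\le2^{l+1}$, $l\ge1$, contributes $O(2^{-l/2}|t|^{-1/2})$, and these bounds are summable. The second estimate follows from the first by the $TT^*$ argument and Young's inequality, since $(1+|t|)^{-1/3}\in L^{7/2}$.

Differentiating Eq.~(\ref{eq}) and multiplying by $\chi_-$ gives
\begin{equation}\label{Veq}
MV_t+V_x+(\rho V)_x=F,
\end{equation}
where
\[
F=M\big((\partial_t\chi_-)U_x\big)-\chi_-''U_{xt}-2\chi_-'U_{xxt}+(1+\rho)\chi_-'U_x .
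\]
The source $F$ is supported in $\B$. By Eq.~(\ref{layer}), $\|F\|_1+\|F\|_2+\|V\|_{L^2(\B)}\lesssim\Lambda h$. Let $D_1=\sup_{z\le-R}|U_x|$, so that $D_1\lesssim\|V\|_\infty+\Lambda h$. Pairing Eq.~(\ref{Veq}) with $V$ gives
\begin{equation}\label{Ven}
\frac d{dt}\|V\|_{H^1}^2=-\int\rho_x|V|^2+2\Re\langle F,V\rangle\lesssim DD_1\|V\|_2^2+\Lambda^2h^2 .
\end{equation}

To estimate $\int D_1dt$, divide $[0,t_1]$ into $O(\ep^{-4/5})$ intervals of length at most $\ell_1=\ep^{-6/5}$. On each of them apply Duhamel's formula to Eq.~(\ref{Veq}). We have $\|M^{-1}(\rho V)_x\|_{H^1}\le D^2\|V\|_2$ and $\ell_1\Lambda^2\ep^{5/3}\le1$. So the initial value and the cubic term contribute $O(\Lambda^2\ep)$ in $L^7_tL^\infty_x$, hence $O(\ell_1^{6/7}\Lambda^2\ep)$ in $L^1_tL^\infty_x$. By the first estimate in Eq.~(\ref{disp}), the source contributes $O(\ell_1^{2/3}\Lambda\int h\,dt)$ in $L^1_tL^\infty_x$, the integral being over the same interval. Summing over the intervals,
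\[
\int_0^{t_1}D_1\,dt\lesssim\Lambda^2\ep^{-29/35}+\Lambda\ep^{-4/5}.
\]
Since $\frac56-\frac{29}{35}=\frac1{210}>3\sigma$, it follows that
\begin{equation}\label{DD}
\int_0^{t_1}DD_1\,dt\lesssim\Lambda^3\ep^{1/210}\le1 .
\end{equation}
Now $\|V(0)\|_{H^1}\lesssim\ep$, so Eqs.~(\ref{h}), (\ref{Ven}) and (\ref{DD}) give
\begin{equation}\label{Vb}
\|V\|_{H^1}\lesssim\Lambda\ep .
\end{equation}
This improves the fifth condition in Eq.~(\ref{boot}).

\subsection{Height of the radiation}

We compare the radiation with a shelf that moves rigidly at the sound speed $1$. Put $\zeta(t)=Y(t)-t-R$. Then $\dot\zeta=c-1+O(h)$ is bounded above and below by positive constants. On $\mathcal J=\zeta([0,t_1])$ define
\[
\alpha(\zeta(t))=im'(c)\,\omega_*(c)\,e^{i\theta(t)},\qquad
\alpha_1(\zeta(t))=\frac{i\omega_*(c)}{c-1}\,\alpha(\zeta(t)),
\]
and extend both functions by zero outside $\mathcal J$. By Eqs.~(\ref{rb}) and (\ref{om}), on $\mathcal J$,
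\[
|\alpha|\lesssim\ep,\quad|\alpha_1|\lesssim\ep^2,\quad|\alpha'-\alpha_1|\lesssim\Lambda^2\ep h,\quad|\alpha_1'|\lesssim\ep^3+\Lambda^2\ep^2h .
\]
The length of $\mathcal J$ is $O(\ep^{-2})$. Thus, as distributions on $\mathbb R$,
\[
\alpha'=\alpha_1+\alpha_2+\mu_1,\qquad\alpha_1'=\alpha_3+\mu_2 .
\]
Here $\|\alpha_1\|_2\lesssim\ep$, $\|\alpha_2\|_2\lesssim\Lambda^2\ep^2$ and $\|\alpha_3\|_2\lesssim\ep^2$. The measures $\mu_1$ and $\mu_2$ are point masses at the ends of $\mathcal J$, of total size $O(\ep)$ and $O(\ep^2)$ respectively.

Let $G$ be the convolution of $\alpha$ with a smooth, even, compactly supported kernel of integral one, dilated to the width $\ell=\ep^{-2/3}$. The Fourier multiplier of this convolution differs from $1$ by $O(\min(1,\ell^2k^2))$. Plancherel's theorem and Young's inequality give
\begin{equation}\label{G}
\begin{aligned}
\|G-\alpha\|_2&\lesssim\ell\Lambda^2\ep^2+\ell^{1/2}\ep+\ell^2\ep^2+\ell^{3/2}\ep^2\lesssim\ep^{2/3},\\
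\|G'''\|_2&\lesssim\ell^{-2}\Lambda^2\ep^2+\ell^{-5/2}\ep+\ell^{-1}\ep^2+\ell^{-3/2}\ep^2\lesssim\ep^{8/3},\\
\|G\|_\infty&+\|G'\|_{H^1}\lesssim\ep,\qquad\|G'\|_\infty\lesssim\ep/\ell=\ep^{5/3}.
\end{aligned}
\end{equation}
In the first two lines the four terms come from $\alpha_2$, $\mu_1$, $\alpha_3$ and $\mu_2$, in that order.

Put $e=U-G(x-t)$, $E=\chi_-e$ and $g(t)=\|e\|_{H^2(\B)}+\|e_t\|_{H^1(\B)}$. On $\B$ we have $\zeta-1\le x-t\le\zeta$. So Eqs.~(\ref{layer}) and (\ref{om}) give
\[
g\lesssim\Lambda^2h+|(\alpha-G)(\zeta)|+\|G'\|_{H^1(\zeta-1,\zeta)} .
\]
Changing variables from $t$ to $\zeta$ and using Eq.~(\ref{G}), we get $\int g^2dt\lesssim\ep^{4/3}$.

The function $E$ satisfies
\[
ME_t+(1+\rho)E_x=-\chi_-(G'''+\rho G')+\tilde F,
\]
where $\tilde F$ is given by the formula for $F$ with $e$ in place of $U_x$. It is supported in $\B$, and $\|\tilde F\|_2+\|E\|_{L^2(\B)}\lesssim g$. Since $\chi_-\rho\le2|G|^2+2|e||E|$, Eqs.~(\ref{boot}) and (\ref{G}) give
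\[
\|\chi_-\rho G'\|_2\lesssim\ep^3+\Lambda\ep^{5/2}\|E\|_2 .
\]
Pairing the equation with $E$, and using $\ep^{8/3}\|E\|_2\le\ep^2\|E\|_2^2+\ep^{10/3}$, we obtain
\[
\frac d{dt}\|E\|_{H^1}^2\lesssim(DD_1+\ep^2)\|E\|_2^2+\ep^{10/3}+g^2 .
\]
At $t=0$ the function $\alpha$ vanishes almost everywhere on the support of $\chi_-$. Hence $\|E(0)\|_{H^1}\lesssim\ep^{2/3}$ by Eq.~(\ref{G}). Gronwall's inequality and Eq.~(\ref{DD}) now give
\[
\|E\|_{H^1}\lesssim\ep^{2/3}\qquad\text{on }[0,t_1].
\]

The derivative of $E$ is smaller than this. Indeed $E_x=V-\chi_-G'+\chi_-'e$, so $\|E_x\|_2\lesssim\Lambda\ep$ by Eq.~(\ref{Vb}). Therefore $\|E\|_\infty^2\le\|E\|_2\|E_x\|_2\lesssim\Lambda\ep^{5/3}$. As $|G|\lesssim\ep$ everywhere and $|U|\lesssim\Lambda\ep$ on $\B$, we arrive at
\begin{equation}\label{Db}
D\lesssim\Lambda^{1/2}\ep^{5/6}.
\end{equation}
This improves the last remaining condition in Eq.~(\ref{boot}). All the estimates above thus hold up to $t=T/(\ep\kappa)^2$.

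Finally, $|U-e^{i\theta}\phi_c(z)|=|w|$. This is $O(\Lambda\ep)$ for $z\ge-R$ by Eq.~(\ref{rb}), and $O(\Lambda^{1/2}\ep^{5/6})$ for $z\le-R$ by Eq.~(\ref{Db}). By Eq.~(\ref{cb}), replacing $c$ by $\bar c$ costs $O(\Lambda^2\ep)$. The sum is below $\ep^{4/5}$ for small $\ep$. This proves Eq.~(\ref{est}) and Theorem~\ref{main}. \eop

\section{Discussion and Conclusion}

We have studied the stability of the two-component nerve pulse of the coupled BKdV-BBM equations without an approximate ansatz. With damping, every finite-energy signal decays, and the variational profiles of Ref.~\cite{AM} are not solitary waves. Without damping, bell-shaped pulses exist for all $\xi>c_0^2/2$. They are spectrally stable, and they are nonlinearly stable as long as the polarization is kept fixed \cite{W87,CDM}. Once the polarization is twisted, each of them decays according to Eq.~(\ref{law}). The lifetime, in the sense of Theorem~\ref{main}, is $\tau_*/K^2$. For a pulse of small amplitude, Eq.~(\ref{life}) gives $\tau_*\approx288\,a_{\rm in}/\pi^2$.

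No growing eigenvalue is involved, so a computation of linear spectra cannot detect this instability. The twist is conserved and the shelf is too flat to carry it away. The pulse must therefore keep rotating, and it keeps radiating for as long as it rotates. This is the difference from the embedded solitons of Refs.~\cite{Yang,PY05}, whose radiation dies out as they relax.

The role of inertia also differs from the one proposed in Ref.~\cite{AM}. In the units of Eq.~(\ref{orig}), the area of the pulse is $\pi\sqrt{12(\eta_2\xi-\eta_1/2)/\beta}$. The height of the shelf is proportional to the derivative of this area with respect to the speed $\xi$, and that derivative is nonzero precisely because $\eta_2\ne0$. The inertia term is thus the source of the loss.

Our results concern the reduced system (\ref{orig}) with $\eta_2c_0^2>\eta_1$, and not the second-order membrane equation from which it was obtained. They do not describe the radiation after the time $\tau_*/K^2$, or the fate of perturbations with $\kappa(f)=0$ that change the polarization. Within this model, however, a coupled pulse can travel indefinitely in the presence of generic disturbances only if some further mechanism constrains its polarization or restores its mass.

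\begin{thebibliography}{99}
\bibitem{HH} A. L. Hodgkin and A. F. Huxley, J. Physiol. \textbf{117}, 500 (1952).
\bibitem{HJ} T. Heimburg and A. D. Jackson, Proc. Natl. Acad. Sci. USA \textbf{102}, 9790 (2005).
\bibitem{ETP} J. Engelbrecht, K. Tamm, and T. Peets, Biomech. Model. Mechanobiol. \textbf{14}, 159 (2015).
\bibitem{LAJH} B. Lautrup, R. Appali, A. D. Jackson, and T. Heimburg, Eur. Phys. J. E \textbf{34}, 57 (2011).
\bibitem{EM} A. El Hady and B. B. Machta, Nat. Commun. \textbf{6}, 6697 (2015).
\bibitem{AM} G. Fongang Achu and F. M. Moukam Kakmeni, \textit{Stability of coupled solitary wave in biomembranes and nerves}, arXiv:1911.05993 (2019).
\bibitem{W87} M. I. Weinstein, Commun. Partial Differ. Equ. \textbf{12}, 1133 (1987).
\bibitem{SS} P. E. Souganidis and W. A. Strauss, Proc. R. Soc. Edinburgh A \textbf{114}, 195 (1990).
\bibitem{MW} J. R. Miller and M. I. Weinstein, Commun. Pure Appl. Math. \textbf{49}, 399 (1996).
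\bibitem{Martel} Y. Martel, SIAM J. Math. Anal. \textbf{38}, 759 (2006).
\bibitem{CDM} S. Cuccagna, D. Del Santo, and M. Maeda, \textit{The virial--Kato method and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation}, arXiv:2610.41549 (2026).
\bibitem{CW} H. Chen and X. Wang, \textit{Stability of the solitary wave solutions to a coupled BBM system}, arXiv:1505.07500 (2015).
\bibitem{PY02} D. E. Pelinovsky and J. Yang, Proc. R. Soc. Lond. A \textbf{458}, 1469 (2002).
\bibitem{Yang} J. Yang, \textit{Stable embedded solitons}, Phys. Rev. Lett. \textbf{91}, 143903 (2003).
\bibitem{PY05} D. E. Pelinovsky and J. Yang, Chaos \textbf{15}, 037115 (2005).
\bibitem{PW94} R. L. Pego and M. I. Weinstein, Commun. Math. Phys. \textbf{164}, 305 (1994).
\bibitem{EN} K.-J. Engel and R. Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations} (Springer, New York, 2000).
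\bibitem{KN} D. J. Kaup and A. C. Newell, Proc. R. Soc. Lond. A \textbf{361}, 413 (1978).
\bibitem{Albert} J. P. Albert, J. Math. Anal. Appl. \textbf{141}, 527 (1989).
\end{thebibliography}

\end{document}
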